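\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
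\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Normality for framed symplectic sheaves]{The moduli space of framed symplectic sheaves is normal and Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli scheme of framed symplectic sheaves on $\mathbb{P}^2_{\CC}$ was constructed by Scalise, who showed that it is irreducible. We prove that it is reduced, normal and Gorenstein for every rank and charge. Whenever it is singular, the singular locus has codimension exactly seven and the scheme is not a local complete intersection. The singularities are not rational in general. Normality and the Gorenstein property extend to other surfaces under an unobstructedness condition.
\end{abstract}

\maketitle

\section{Introduction}

Fix a line $l\subset\mathbb{P}^2_{\CC}$ and a symplectic vector space $(W,\Omega)$ of dimension $r$. A \emph{framed symplectic sheaf} of charge $n$ consists of a torsion-free sheaf $E$ with $c_2(E)=n$, an isomorphism $E|_l\cong\cO_l\otimes W$, and a form $\varphi:\Lambda^2E\to\cO_{\mathbb{P}^2}$ extending $\Omega$. Building on work of G\'omez and Sols \cite{GS}, Scalise \cite{Sc} constructed a fine moduli scheme $\cM_\Omega(r,n)$ for these objects. It plays the role of the Gieseker space for symplectic instantons. He described it by ADHM data, proved that it is irreducible of dimension $n(r+2)$, and obtained a proper birational map onto the symplectic Uhlenbeck space. He also showed that it can be singular, with singular locus of codimension at least two.

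These results do not determine the scheme structure, and in particular they do not exclude embedded components. The ADHM equations for the Uhlenbeck space define a normal complete intersection \cite{Ch}. Those for $\cM_\Omega(r,n)$ are overdetermined, and on the deepest boundary stratum they become the equations of a pair of commuting matrices. The normalization of the commuting variety is Cohen--Macaulay by a theorem of Ginzburg \cite{Gi}, and the commuting scheme itself has only recently been proved normal and Cohen--Macaulay, by Sempliner and Yang \cite{SY}. Their theorem applies to that stratum, but not to the moduli space around it. We prove the following.

\begin{thm}\label{thm:main}
Let $r\ge2$ be even and let $n\ge1$.
\begin{enumerate}
\item The scheme $\cM_\Omega(r,n)$ is reduced, normal and Gorenstein. Its canonical divisor is $(\frac r2-1)\,\partial$, where $\partial$ is the Cartier divisor of sheaves which are not locally free.
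\item It is smooth if $r=2$ or $n=1$. In all other cases its singular locus has codimension exactly $7$, and it is not a local complete intersection.
\item If $n\ge109$ and $r\ge2n$, it does not have rational singularities.
\end{enumerate}
\end{thm}

By (1), $\cM_\Omega(r,n)$ is the scheme-theoretic closure of its locus of bundles. This is what is needed for the identification with a strict transform in \cite[Sect.~6]{Sc} to hold at the level of schemes. Parts (2) and (3) show that the two natural strengthenings of (1) are false. We do not claim that the bounds in (3) are optimal.

The proof of (1) rests on a vanishing theorem, which we obtain by computing Hochschild homology with the tilting bundle of Bezrukavnikov and Mirkovi\'c \cite{BM}. Propp \cite{Pr} uses this bundle in the same way to bound coherent Springer sheaves. The new point is a gain of two cohomological degrees for squares of ample line bundles, which controls the generators and relations of the coordinate ring.

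Section 2 collects notation and the results we quote. In Section 3 we introduce an affine scheme $Z_n$ which has the same singularities as $\cM_\Omega(r,n)$ and does not depend on $r$. Section 4 contains the vanishing theorem, and Section 5 translates it into statements about commuting matrices. Section 6 proves that $Z_n$ is normal and Gorenstein. In Section 7 we complete the proof of Theorem \ref{thm:main} and treat other surfaces.

\section{Preliminaries and notation}

We work over $\CC$. Throughout, $V=\CC^n$, $\fg=\operatorname{End}(V)$, $N=\binom{n+1}2$ and $M=\binom n2$. Two closed points of schemes of finite type are \emph{smoothly equivalent} if their complete local rings become isomorphic after adjoining power series variables. This relation preserves normality, the Gorenstein and complete intersection properties, and the local codimension of the singular locus.

\subsection{Complexes and duality}

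Direct images, inverse images and tensor products of complexes are derived. We write $H_i=H^{-i}$, and call a complex \emph{connective} if it has no cohomology in positive degrees. A finitely generated graded complex over a polynomial ring is connective as soon as its derived fibre at the origin is, by Nakayama's lemma.

The \emph{derived zero locus} of a section of a bundle $\mathcal N$ on a smooth variety $T$ has the Koszul algebra as its structure sheaf. Its dualizing complex is $\omega_T\otimes\det\mathcal N[\dim T-\rk\mathcal N]$. We use base change and Grothendieck duality $\DD$ for such loci and their quotient stacks \cite{GR}. On a stack, dimensions of supports are stack dimensions.

\begin{lem}\label{lem:CM}
Let $F$ be a bounded coherent complex with support of dimension at most $d$. If $F$ and $\DD F[-d]$ are connective, then $F$ is zero or a Cohen--Macaulay sheaf of pure dimension $d$.
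\end{lem}

\begin{proof}
The dual of a connective complex with such a support lies in degrees $\ge-d$. Applying this to both complexes shows that each is concentrated in degree $0$.
\end{proof}

\subsection{The Grothendieck resolution}

For a parabolic subgroup $P\subseteq GL(V)$ put $Y_P=GL(V)\times_P\fp$. Its canonical bundle is trivial, with a generator of weight $\dim\fp$ under dilations of $\fp$. We write $Y$ for this variety when $P$ is a Borel subgroup, and $p:Y\to Y_P$, $\pi:Y\to\fg$ for the projections. The complex $p_*\cO_Y$ is a free module in degree $0$ (apply \cite[Prop.~3.4.1]{BMR} to a Levi subgroup). Line bundles on flag varieties are pulled back without change of notation.

Let $\fS$ be the Weyl group, $w_0$ its longest element, and $w_P$ the longest element of the subgroup $\fS_P$ attached to $P$. Let $\widehat{\fS}$ be the semidirect product of $\fS$ with the weight lattice of $SL(V)$, with length function
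\begin{equation}\label{eq:length}
\ell(wt_\lambda)=\sum_{\alpha>0,\ w\alpha>0}|\langle\lambda,\alpha^\vee\rangle|+\sum_{\alpha>0,\ w\alpha<0}|1+\langle\lambda,\alpha^\vee\rangle|.
\end{equation}
Dominant weights $\lambda$ correspond to nef line bundles $\cO(\lambda)$.

\begin{thm}\label{thm:BM}
\begin{enumerate}
\item \cite[Sects.~1--2]{BR} There are Fourier--Mukai autoequivalences $T_x$ of $D^b(Y)$, for $x\in\widehat\fS$, with $T_xT_y\cong T_{xy}$ whenever lengths add. For dominant $\lambda$, $T_{t_\lambda}$ is the tensor product with $\cO(\lambda)$. For an involution $w\in\fS$, the kernel of $T_w$ is $\cO_{\Gamma_w}$, where the variety $\Gamma_w\subset Y\times_\fg Y$ is the closure of the graph of $w$ over the regular semisimple locus. For a simple reflection $s\in\fS$, the variety $\Gamma_s$ is smooth.
\item \cite[Thm.~1.5.1]{BM} There is a tilting bundle $\cE$ generating $D^b(Y)$ such that $\pi_*$ is exact for the associated t-structure, and $\RHom(\cE,F)$ is connective if and only if $R\Gamma(T_{s_1}\cdots T_{s_m}F)$ is connective for every sequence of simple reflections $s_i\in\widehat\fS$, $m\ge0$.
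\end{enumerate}
\end{thm}

Call a quasi-coherent complex $F$ on $Y$ \emph{$\cE$-connective} if $\RHom(\cE,F)$ is connective. Equivalently, $F$ has a resolution by direct sums of copies of $\cE$ in degrees $\le0$. The sheaf $\cO_Y$ is an example, since $\pi^*$ is left adjoint to an exact functor. A Fourier--Mukai functor, or its kernel, is \emph{right exact} if it preserves $\cE$-connective complexes. It is enough to test this on $\cE$. By (2), $T_s$ is right exact for every simple reflection $s\in\widehat\fS$.

\section{A local model for $\cM_\Omega(r,n)$}

\subsection{Removing the framing}

\begin{defn}
Let $Z_n\subset\fg^{\oplus2}\oplus\Lambda^2V\oplus S^2V^\vee$ be the scheme of quadruples $(A,B,C,G)$, with $C$ skew-symmetric and $G$ symmetric, satisfying
\begin{equation}\label{eq:Z}
GA=A^\top G,\qquad GB=B^\top G,\qquad [A,B]=CG.
\end{equation}
Let $S=\CC[A,B,C,G]$ be the ambient polynomial ring and $R_n$ the coordinate ring of $Z_n$. We give $A,B,C,G$ the \emph{bidegrees} $(1,0),(0,1),(1,1),(0,0)$.
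\end{defn}

The equations are also homogeneous for the usual degree. They are preserved by $GL(V)$, and by $GL_2$ acting on the pair $(A,B)$ and, through the determinant, on $C$.

By \cite[Sect.~4]{Sc}, there is a principal $GL(V)$-bundle $\mathbb{M}^s_\Omega\to\cM_\Omega(r,n)$. Here $\mathbb{M}_\Omega\subset Z_n\times\Hom(W,V)$ is defined by the $M$ equations
\begin{equation}\label{eq:frame}
C-I\Omega^{-1}I^\top=0,
\end{equation}
and $\mathbb{M}^s_\Omega$ is the open set where no proper subspace invariant under $A$ and $B$ contains $I(W)$. The divisor $\partial$ is given by $\det G=0$.

\begin{prop}\label{prop:model}
A point $(z,I)\in\mathbb{M}^s_\Omega$ is smoothly equivalent to $z\in Z_n$, and the equations \eqref{eq:frame} form a regular sequence at $(z,I)$.
\end{prop}

\begin{proof}
For $s_1,s_2\in S^2V$ and any constant $\dot I$, the formulas
\[
\dot A=s_1G,\quad \dot B=s_2G,\quad \dot C=s_1B^\top-Bs_1+As_2-s_2A^\top,\quad \dot G=0
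\]
define a vector field on the scheme $Z_n\times\Hom(W,V)$. Suppose that $\phi\in\Lambda^2V^\vee$ annihilates the derivatives of \eqref{eq:frame} at $(z,I)$ along all these fields. Then $\phi A=A^\top\phi$, $\phi B=B^\top\phi$ and $\phi I=0$. Thus $\ker\phi$ is invariant and contains $I(W)$, so $\phi=0$.

We can therefore choose $M$ derivations whose matrix of values on the equations \eqref{eq:frame} is invertible at $(z,I)$. By Zariski's lemma \cite[Thm.~2]{Li}, the complete local ring of $Z_n\times\Hom(W,V)$ is a power series ring in these equations over that of $\mathbb{M}_\Omega$.
\end{proof}

\begin{example}\label{ex:two}
We have $Z_1=\mathbb{A}^3$. For $n=2$ fix a symplectic matrix $\epsilon$ and write $G=\epsilon g$, $C=c\,\epsilon^{-1}$, with $g\in\mathfrak{sl}_2$. After removing the traces of $A$ and $B$, the equations read
\[
\tr(gA)=\tr(gB)=0,\qquad [A,B]=cg.
\]
Identifying $\mathfrak{sl}_2$ with $\CC^3$ and the bracket with the vector product, we recognize the five Pfaffians of a generic skew-symmetric $5\times5$ matrix. So $Z_2$ is the product of $\mathbb{A}^2$ with the $7$-dimensional affine cone over $Gr(2,5)$.

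For any $n$, the open set $\{\det G\neq0\}$ is isomorphic to an open subset of $(S^2V^\vee)^{\oplus3}$, via $(G,GA,GB)$.
\end{example}

\subsection{Slices and strata}

\begin{lem}\label{lem:slice}
\begin{enumerate}
\item The subscheme of $Z_n$ where $G=\diag(1_k,G'')$ is the product of $Z_{n-k}$, with form $G''$, and an affine space.
\item Let $n=n_1+n_2$. The subscheme where $A=\diag(A_1,A_2)$, with blocks of size $n_i$ and disjoint spectra, is open in $Z_{n_1}\times Z_{n_2}\times\mathbb{A}^{n_1n_2}$. On it, $G=\diag(G_1,G_2)$.
\end{enumerate}
For either subscheme $Z'$, the action map $GL(V)\times Z'\to Z_n$ is smooth.
\end{lem}

\begin{proof}
In (1) the first two equations say that
\[
A=\begin{pmatrix}A'&a^\top G''\\a&A''\end{pmatrix},\qquad B=\begin{pmatrix}B'&b^\top G''\\b&B''\end{pmatrix},
\]
with $A'$, $B'$, $G''A''$ and $G''B''$ symmetric. The first block column of $[A,B]=CG$ determines $C_{11}$ and $C_{21}$, and the $(1,2)$ block then holds automatically. What remains is $[A'',B'']=(C_{22}-ab^\top+ba^\top)G''$. So $A',B',a,b$ are free parameters.

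In (2) the first equation forces $G_{12}=0$. Let $x$ be the unique solution of $A_1x-xA_2^\top=C_{12}$. The off-diagonal blocks of the third equation give $B_{12}=xG_2$ and $B_{21}=x^\top G_1$, which imply those of the second. The diagonal blocks are the equations of $Z_{n_1}\times Z_{n_2}$.

The action maps are base changes of the corresponding smooth maps to $S^2V^\vee$ and to $\fg$.
\end{proof}

Let $Z^{(k)}\subseteq Z_n$ be the locus $\rk G\le k$ with its reduced structure, and let $\mathfrak i_k\subseteq\CC[G]$ be the ideal of $k\times k$ minors, with $\mathfrak i_0=(1)$.

\begin{lem}\label{lem:strata}
The scheme $Z_n$ is irreducible of dimension $3N$, and $Z^{(k)}$ is irreducible of codimension $n-k$. At the generic point of $Z^{(k)}$, the scheme $Z_n$ is smooth and $\mathfrak i_{k+1}$ generates the ideal of $Z^{(k)}$.
\end{lem}

\begin{proof}
The variety of commuting pairs of $m\times m$ matrices is irreducible of dimension $m^2+m$ \cite{MT}. By Lemma \ref{lem:slice}(1), each locus $\rk G=k$ is therefore irreducible. It meets the open set where $A$ has distinct eigenvalues. By Lemma \ref{lem:slice}(2), that open set has a smooth slice on which $G$ is diagonal, with its entries part of a coordinate system. The assertions follow, the dimension being given by Example \ref{ex:two}.
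\end{proof}

For $n\ge2$, let $\Sigma\subset Z^{(0)}$ be the closed set where $A$ and $B$ each have a single eigenvalue and no linear combination of them is nonderogatory.

\begin{lem}\label{lem:sigma}
The codimension of $\Sigma$ in $Z_n$ is at least $2n$, and at least $7$ if $n=3$. A point outside $\Sigma$ is either smooth, or smoothly equivalent to a point of a product of schemes $Z_m$ with $m<n$.
\end{lem}

\begin{proof}
Pairs of commuting nilpotent matrices form an irreducible variety of dimension $n^2-1$ \cite{Ba}, which contains pairs with $A$ nonderogatory. Hence $\dim\Sigma\le(n^2-2)+2+M=3N-2n$. For $n=3$ the nilpotent parts span a space of matrices of rank $\le1$, so they have a common image or a common kernel. This leaves $6$ parameters, and $\dim\Sigma\le 6+2+3=18-7$.

By Lemma \ref{lem:slice} and the action of $GL_2$, it remains to consider a point with $G=0$ and $A$ nonderogatory (compare \cite[Sect.~6]{Sc}). For a tangent vector, the equation $\dot GA=A^\top\dot G$ leaves $n$ parameters for $\dot G$. The linearization of the third equation imposes at least $n^2-n$ conditions on $(\dot A,\dot B)$. So the tangent space has dimension at most $n+(n^2+n)+M=3N$.
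\end{proof}

\subsection{The coordinate ring in low bidegrees}

\begin{lem}\label{lem:low}
Let $n\ge3$ and $a,b\le1$. The $\CC[G]$-module $(R_n)_{(a,b)}$ has no nonzero submodule supported at $G=0$.
\end{lem}

\begin{proof}
Since $\dim\CC[G]\ge6$, it is enough to bound the projective dimension by $3$. Put $\alpha=GA-A^\top G$, $\beta=GB-B^\top G$ and $\mu=[A,B]-CG$. The entries $\alpha_{ij}$, $i<j$, are linearly independent over $\CC[G]$, and so are those of $\beta$. This settles all bidegrees except $(1,1)$.

There we use the identities $\tr\mu=0$ and
\begin{equation}\label{eq:syz}
G\mu+\mu^\top G=\alpha B-B^\top\alpha+A^\top\beta-\beta A.
\end{equation}
They give a complex $\Phi_2\to\Phi_1\to\Phi_0=S_{(1,1)}$ of free $\CC[G]$-modules with cokernel $(R_n)_{(1,1)}$. A basis of $\Phi_1$ is indexed by the products $\alpha_{ij}B_{kl}$, $\beta_{ij}A_{kl}$ and the $n^2-1$ components of the traceless matrix $\mu$. A basis of $\Phi_2$ consists of the $M^2$ Koszul relations between $\alpha$ and $\beta$, and the $N$ relations obtained by pairing \eqref{eq:syz} with $s\in S^2V$. The Euler characteristic is
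\[
(n^4+M)-(2Mn^2+n^2-1)+(M^2+N)=N^2+1.
\]

Specialize to a form $G$ of corank at most $1$. By Lemma \ref{lem:slice}(1) with $k=n-1$, the fibre of $Z_n$ over $G$ is an affine space with $N$ coordinates of each of the bidegrees $(1,0)$ and $(0,1)$. So $H_0$ of the specialized complex has dimension $N^2$. For an element of $H_2$, the coefficients of $\mu$ show that $sG$ is scalar, which confines $s$ to a line. If $s=0$ the element vanishes, because the linear forms $\alpha_{ij}$ remain independent. Thus $\dim H_2\le1$, and the Euler characteristic forces $H_1=0$.

The kernel $\Phi_3$ of $\Phi_2\to\Phi_1$ is reflexive of rank one, hence free. The complex $0\to\Phi_3\to\Phi_2\to\Phi_1\to\Phi_0$ is exact outside the locus of corank $\ge2$, which has codimension $3$. It is therefore exact by the acyclicity lemma \cite{PS}.
\end{proof}

\section{A vanishing theorem}

In this section we prove the following statement. Part (1) is an instance of the principle used in \cite{Pr}.

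\begin{thm}\label{thm:van}
\begin{enumerate}
\item If $L$ is a nef line bundle on the full flag variety, then $H^i(Y,\Omega^j_Y\otimes L)=0$ for $i>j$.
\item If $L$ is an ample line bundle on $GL(V)/P$, then $H^i(Y_P,\Omega^j_{Y_P}\otimes L^2)=0$ for $j\ge1$ and $i\ge\max(1,j-1)$.
\end{enumerate}
\end{thm}

\subsection{Right exact functors}

Put $\Xi_P=p^*p_*$ and $\Xi=\pi^*\pi_*$, and write $\Xi_s$ for $\Xi_P$ when $\fS_P=\{1,s\}$. The fibre product $Y\times_{Y_P}Y$ has the expected dimension $n^2$, as one sees by fixing the relative position of the two flags. So it agrees with the derived fibre product, and its structure sheaf is the kernel of $\Xi_P$. When $\fS_P=\{1,s\}$, it is the union of $\Gamma_s$ and the diagonal, which meet along a principal divisor of the diagonal. This gives a triangle of kernels
\begin{equation}\label{eq:refl}
\mathrm{id}\to\Xi_s\to T_s.
\end{equation}
If $s\in\fS_P$, then $\Gamma_s\subset Y\times_{Y_P}Y$ is smooth and maps birationally onto $Y$. The projection formula gives
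\begin{equation}\label{eq:inv}
T_w\,p^*\cong p^*\qquad(w\in\fS_P).
\end{equation}

\begin{lem}\label{lem:BS}
If $w_P=s_1\cdots s_m$ is a reduced expression, then $\Xi_P$ is a direct summand of $\cR=\Xi_{s_1}\cdots\Xi_{s_m}$. The functors $\Xi_P$ and $T_x$, for all $x\in\widehat\fS$, are right exact.
\end{lem}

\begin{proof}
The kernel of $\cR$ is $f_*\cO$, where $f:Y'\to Y\times_{Y_P}Y$ is proper and $Y'$ is the derived fibre product of $m+1$ copies of $Y$ over the varieties attached to the $s_i$. Both spaces have trivial dualizing complex, in the same degree and of the same weight $N-m$. So $f^!\cO=\cO$, and duality gives maps $\cO\to f_*\cO\to\cO$. Their composition is a function of weight zero, hence a constant. This constant is nonzero, because $f$ is an isomorphism over the open set where the matrix is regular semisimple and the flags are in position $w_P$. This proves the first claim. By \eqref{eq:refl}, $\cR$ is an iterated extension of products of functors $T_s$, so $\Xi_P$ is right exact.

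It remains to treat $T_\omega$ for $\omega\ne1$ of length zero. Conjugation by $T_\omega$ permutes the $T_s$, so by Theorem \ref{thm:BM}(2) we need only show that $R\Gamma(T_\omega F)$ is connective when $F$ is $\cE$-connective. We have $\omega w=t_\varpi$ for a fundamental weight $\varpi$ and some $w\in\fS$, whence $T_\omega\cO=\cO(\varpi)$. On a Grassmannian, $\Omega^j(1)$ is acyclic for $j>0$ by Bott's theorem. The Koszul resolution of $Y_P\subset Gr\times\fg$ then shows that $\pi_*\cO(\varpi)$ is free, so $\cO$ is a summand of $\Xi T_\omega\cO$. As $\Xi$ is self-adjoint, $R\Gamma(T_\omega F)$ is a summand of $R\Gamma(T_\omega^{-1}\Xi T_\omega F)$. The functor $T_\omega^{-1}\Xi T_\omega$ is right exact by the first claim and \eqref{eq:refl}.
\end{proof}

\begin{lem}\label{lem:w0}
If $F$ is $\cE$-connective and $H^0(Y,F)=0$, then $T_{w_0}F[-1]$ is $\cE$-connective.
\end{lem}

\begin{proof}
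Write $\cR=\Xi\oplus\cR'$ as in Lemma \ref{lem:BS}, with $P=GL(V)$. By \eqref{eq:refl} there is a map of kernels $\cR\to T_{w_0}$ with right exact fibre. Hence
\[
\Hom(\cE,\Xi\cE)\oplus\Hom(\cE,\cR'\cE)\to\Hom(\cE,T_{w_0}\cE)=H^0(\Gamma_{w_0},\cE\boxtimes\cE^\vee)
\]
is surjective. The target is a torsion-free $\CC[\fg]$-module. Over the regular semisimple locus, the support of the kernel of $\cR'$ is disjoint from $\Gamma_{w_0}$. So the second summand maps to zero and the first maps onto the target. In other words, $\Xi\to T_{w_0}$ has right exact fibre. Since $\Xi F[-1]=\pi^*\pi_*F[-1]$ is $\cE$-connective by hypothesis, the lemma follows.
\end{proof}

\begin{lem}\label{lem:ideal}
Let $\cI$ be the ideal of the diagonal in $Y_P\times Y_P$, and let $L$ be ample on $GL(V)/P$. The kernel $\cK_L=(p\times p)^*(\cI\otimes(\cO\boxtimes L))$ is right exact.
\end{lem}

\begin{proof}
This kernel sends $\cE$ to $L\otimes F[-1]$, where
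\[
F=p^*\operatorname{Cone}\big(R\Gamma(\cE)\otimes_\CC\cO_{Y_P}\to p_*\cE\big).
\]
The complex $F$ is $\cE$-connective because $\Xi_P$ is right exact. Also $H^0(Y,F)=0$, since the evaluation map is surjective on cohomology and $p_*\cO_Y$ is free.

Write $L=\cO(\lambda)$. By \eqref{eq:length}, $x=t_\lambda w_P=w_Pt_\lambda$ has length $\ell(t_\lambda)+\ell(w_P)$. Moreover $\ell(t_\lambda s)<\ell(t_\lambda)$ for each simple $s\in\fS\setminus\fS_P$, as $L$ is ample. Thus $\ell(xs)<\ell(x)$ for all simple $s\in\fS$, and so $x=uw_0$ with lengths adding. By \eqref{eq:inv},
\[
L\otimes F\cong T_{t_\lambda}T_{w_P}F\cong T_uT_{w_0}F.
\]
We conclude by Lemmas \ref{lem:w0} and \ref{lem:BS}.
\end{proof}

\subsection{Proof of the vanishing}

Let $\sigma$ exchange the factors of $Y\times Y$. If $\cK$ and $\cK'$ are right exact kernels, then
\begin{equation}\label{eq:trace}
R\Gamma(Y\times Y,\cK\otimes\sigma^*\cK')\ \text{is connective}.
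\end{equation}
Indeed, $\cE^\vee\boxtimes\cE$ is a tilting generator on $Y\times Y$, and $\RHom(\cE^\vee\boxtimes\cE,\cK)$ is connective. So $\cK$ has a resolution by sums of copies of this bundle in degrees $\le0$. For $\cK=\cE^\vee\boxtimes\cE$, \eqref{eq:trace} is the right exactness of $\cK'$.

Denote diagonal embeddings by $\delta$. Part (1) of Theorem \ref{thm:van} follows by taking $\cK=\delta_*L$ and $\cK'=\delta_*\cO$, and using the Hochschild--Kostant--Rosenberg isomorphism $\delta^*\delta_*\cO\cong\bigoplus_j\Omega^j[j]$.

For part (2) we need the form of this isomorphism on $Y_P$. It is adjoint to the exponential of the universal Atiyah class $\delta_*\cO\to\cI[1]\to(\cI/\cI^2)[1]$, by \cite[Prop.~4.4]{Ca}. It therefore induces an isomorphism $\delta^*\cI\cong\bigoplus_{j\ge1}\Omega^j[j-1]$, under which the unit $\cI\to\delta_*\delta^*\cI$ factors as
\begin{equation}\label{eq:factor}
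\cI\to\cI/\cI^2=\delta_*\Omega^1\to\bigoplus_{j\ge1}\delta_*\Omega^j[j-1].
\end{equation}
The component $j=1$ of the second map is the identity.

Apply \eqref{eq:trace} with $\cK=\cK_L$, and with $\cK'$ equal to $\cK_L$ or to $\cO\boxtimes L$. Since $p_*\cO_Y$ is free, the first two terms of the triangle
\[
\cI\otimes\cI\otimes(L\boxtimes L)\to\cI\otimes(L\boxtimes L)\to\delta_*(\delta^*\cI\otimes L^2)
\]
have no hypercohomology in positive degrees. The same then holds for the third, which gives the vanishing for $i\ge j\ge1$. In addition, the second map is surjective on $H^0$. By \eqref{eq:factor}, the map
\[
H^0(\Omega^1\otimes L^2)\to\bigoplus_{j\ge1}H^{j-1}(\Omega^j\otimes L^2)
\]
is surjective. Its first component is the identity, so the summands with $j\ge2$ vanish. \qed

\section{Complexes on the commuting stack}

From now on all complexes are bigraded. Let $P$ be the stabilizer of a flag with successive quotients $V_1,\dots,V_m$ of dimensions $n_1,\dots,n_m$, where $V_1$ is the subspace. Let $\fC_P$ be the quotient by $P$ of the derived zero locus of the commutator map $\fp^{\oplus2}\to\fp$. We write $\fC_n$ when $P=GL(V)$. There are maps
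\[
\fC_{n_1}\times\dots\times\fC_{n_m}\xleftarrow{\ q\ }\fC_P\xrightarrow{\ \rho\ }\fC_n,
\]
with $\rho$ proper and $q$ of finite Tor-dimension. The Hall product (see \cite{PoS}) is
\[
F_1*\dots*F_m=\rho_*q^*(F_1\boxtimes\dots\boxtimes F_m).
\]
It is associative by base change. The tangent complex of $\fC_P$ is $\fp\to\fp^{\oplus2}\to\fp$, so its dualizing complex is $\cO$, with no shift of degree or bidegree. Hence the Hall product commutes with $\DD$.

Write $K_n=\cO_{\fC_n}$, $\cO_n=H_0(K_n)$ and $F(d)=F\otimes(\det V)^d$. The line bundle $\bigotimes(\det V_i)^{d_i}$ on $GL(V)/P$ is nef if the $d_i$ increase weakly, and ample if they increase strictly.

\begin{defn}
A \emph{standard complex} on $\fC_n$ is a product
\[
\cO_{n_1}(2d_1)*\dots*\cO_{n_m}(2d_m),\qquad 0\le d_1<\dots<d_m.
\]
\end{defn}

The Cohen--Macaulay property in part (1) below is known \cite{SY}, and the one for $\cO_1^{*n}$ used in the proof is due to Ginzburg \cite{Gi}. We include the argument because part (2) depends on it.

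\begin{prop}\label{prop:hall}
\begin{enumerate}
\item The sheaf $\cO_n$ is Cohen--Macaulay, and $\DD\cO_n=H_n(K_n)[n]$.
\item If $d_1\le\dots\le d_m$, then $H_{i_1}(K_{n_1})(d_1)*\dots*H_{i_m}(K_{n_m})(d_m)$ is connective for all $i_1,\dots,i_m$.
\item If $F$ is standard and $i\in\{0,1\}$, then $\Tor_i^{\CC[A,B]}(F,\CC)$ lies in bidegrees $(a,b)$ with $a,b\le i$.
\end{enumerate}
\end{prop}

\begin{proof}
A matrix $B\in\fg$ induces a vector field on $Y_P$. The stack $\fC_P$ is the quotient by $GL(V)$ of the derived zero locus of this section of the tangent bundle of $Y_P$ on $Y_P\times\fg$. The section is linear in $B$, so its Koszul complex gives
\begin{equation}\label{eq:fibre}
\big(K_{n_1}(d_1)*\dots*K_{n_m}(d_m)\big)\otimes_{\CC[B]}\CC\cong\bigoplus_jR\Gamma\Big(Y_P,\Omega^j\otimes\bigotimes_i(\det V_i)^{d_i}\Big)[j].
\end{equation}
The $j$-th summand has degree $j$ in $B$.

Let $d_1\le\dots\le d_n$. By Theorem \ref{thm:van}(1) and Nakayama's lemma, $K_1(d_1)*\dots*K_1(d_n)$ is connective. Up to shifts of bidegree, $K_1$ has homology $\cO_1$ in degrees $0$ and $1$. So this product maps to $\cO_1(d_1)*\dots*\cO_1(d_n)$, with fibre an iterated extension of shifts $[i]$, $i\ge1$, of the target. The two products thus have the same top cohomology sheaf, and the second is connective too.

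In particular $\cO_1^{*n}$ is connective. Its dual is $\cO_1^{*n}[n]$, and $\fC_n$ has support of dimension $n$. So it is a Cohen--Macaulay sheaf by Lemma \ref{lem:CM}, and each homology sheaf of $K_1^{*n}$ is a direct sum of copies of it.

For the Borel subgroup, the isomorphism $\rho^!\cO\cong\cO$ gives maps $K_n\to K_1^{*n}\to K_n$. Their composition is a function of bidegree $(0,0)$, hence a constant. Where $A$ or $B$ has distinct eigenvalues, $\rho$ is finite \'etale of degree $n!$, and the second map is the usual trace multiplied by a unit on the cover. This unit is a function of the ordered joint eigenvalues, defined on $\CC^{2n}$ outside codimension two, so it is constant. The composition is therefore nonzero. We have shown that \emph{each $H_i(K_n)$ is a direct summand of a sum of copies of $\cO_1^{*n}$.} This reduces (2) to the case already treated. It also proves (1), the formula for the dual following from $\DD K_n=K_n$.

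For (3), let $F'=K_{n_1}(2d_1)*\dots*K_{n_m}(2d_m)$. By (2), the fibre of $F'\to F$ lies in degrees $\le-1$. So $\Tor_i(F',\CC)\to\Tor_i(F,\CC)$ is surjective for $i\le1$. By Theorem \ref{thm:van}(2), the $j$-th summand of \eqref{eq:fibre} for $F'$ lies in degrees $\le-1$ if $j=1$, and in degrees $\le-2$ if $j\ge2$. This gives $b\le i$. Exchanging $A$ and $B$ gives $a\le i$.
\end{proof}

\section{Normality of $Z_n$}

Let $\fD_n$ be the quotient by $GL(V)$ of the derived zero locus of $[A,B]-CG$ in $\operatorname{Spec}S$. Equivariant bigraded $R_n$-modules are sheaves on $\fD_n$. For a coherent complex $F$ on $\fD_n$, put
\[
\overline F=F\otimes_{\CC[C]}\CC,
\]
regarded as a complex on $\fC_n$ by forgetting the action of $\CC[G]$. It is the direct sum of its weight components under the centre of $GL(V)$. The weights are bounded below, since the entries of $G$ have weight $2$. Call $F$ \emph{admissible} if each weight component of $\overline F$ is a finite iterated extension of standard complexes, with no shifts of degree or bidegree. By Proposition \ref{prop:hall}, an admissible complex $F$ is connective, and
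\begin{equation}\label{eq:tor}
\Tor_i^{\CC[A,B,C]}(F,\CC)\ \text{lies in bidegrees}\ \le(i,i)\qquad(i=0,1).
\end{equation}

\begin{thm}\label{thm:Z}
The ring $R_n$ is a Gorenstein unique factorization domain, and it is admissible. Its equivariant canonical module is $R_n(3-n)$.
\end{thm}

\subsection*{Strategy of the proof}

The last assertion follows from the first. Indeed the canonical module is then $R_n$ twisted by a character, which can be read at a point with $B=C=G=0$ and $A$ diagonal with distinct eigenvalues. This point is smooth and fixed by the centre. The nonzero weights on its cotangent space are $2$, with multiplicity $n$, and $-2$, with multiplicity $M$. Their sum is $n(3-n)$.

We prove the rest by induction. The case $n=0$ is trivial. For $n=1$ the ring is polynomial and $\overline R_1=\bigoplus_{d\ge0}\cO_1(2d)$. Let $n\ge2$. By Lemmas \ref{lem:strata} and \ref{lem:sigma}, $Z_n\setminus\Sigma$ is an irreducible normal Gorenstein variety, so
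\[
\widetilde R=H^0(Z_n\setminus\Sigma,\cO)
\]
is the normalization of $(R_n)_{\mathrm{red}}$. We filter $\widetilde R$ according to the rank of $G$, and identify the graded pieces with admissible Cohen--Macaulay modules. This bounds both the depth of $\widetilde R$ and the degrees of its equations.

\subsection{The graded pieces}

\begin{prop}\label{prop:pieces}
For $0\le k<n$, the ideal $\mathfrak i_k\cdot\CC[Z^{(k)}]$ is an admissible Cohen--Macaulay module with support $Z^{(k)}$.
\end{prop}

\begin{proof}
Let $P$ stabilize a subspace $U\subseteq V$ with quotient $Q$ of dimension $k$. On $\fp^{\oplus2}\oplus\Lambda^2V\oplus S^2Q^\vee$ the expression $[A,B]-CG$ takes values in $\fp$. Let $\fD_P$ be the quotient of its derived zero locus by $P$. As before we have maps
\[
\fC_{n-k}\times\fD_k\xleftarrow{\ q\ }\fD_P\xrightarrow{\ \rho\ }\fD_n .
\]
Define bounded coherent complexes
\[
F_k=\rho_*q^*\big(\cO_{n-k}\boxtimes R_k(2)\big),\qquad F_k'=\rho_*q^*\big(H_{n-k}(K_{n-k})\boxtimes R_k\big).
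\]
Both are supported on $Z^{(k)}$. Base change to $C=0$ gives
\[
\overline F_k=\cO_{n-k}*\overline R_k(2),\qquad \overline{F'_k}=H_{n-k}(K_{n-k})*\overline R_k.
\]
By induction $R_k$ is admissible. Hence $F_k$ is admissible, and $F_k'$ is connective by Proposition \ref{prop:hall}(2).

In the relative dualizing complex of $q$, the contributions of $A$, $B$, the equation and the group cancel. Only the kernel of $\Lambda^2V\to\Lambda^2Q$ is left, and we obtain
\[
(\det V)^{1-n}\otimes(\det Q)^{k-1}\Big[\tbinom n2-\tbinom k2\Big].
\]
By induction $\DD R_k=R_k(3-k)[k(k+3)/2]$, up to bidegree. The powers of $\det Q$ in $\DD F_k$ add up to $-2+(3-k)+(k-1)=0$. Thus Proposition \ref{prop:hall}(1) gives
\[
\DD F_k\cong F'_k(1-n)[d],\qquad d=M+n+k=\dim Z^{(k)}-n^2.
\]
By Lemma \ref{lem:CM}, $F_k$ is a Cohen--Macaulay module, whose only possible associated point is the generic point of $Z^{(k)}$.

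Over the open set $\rk G\ge k$ we must have $U=\ker G$, and $\rho$ is a closed embedding. There $F_k$ is the line bundle $(\det Q)^2$ on the subscheme of $Z_n$ defined by $\mathfrak i_{k+1}$, which is generically reduced by Lemma \ref{lem:strata}. Multiplication by the determinant of the form induced on $Q$ therefore embeds $F_k$ equivariantly into the function field of $Z^{(k)}$.

By \eqref{eq:tor}, $F_k$ is generated by its part of bidegree $(0,0)$, which is
\[
H^0\big(Gr,\operatorname{Sym}(S^2Q)\otimes(\det Q)^2\big),\qquad Gr=GL(V)/P.
\]
The embedding sends this space to the functions on the bundle $S^2Q^\vee\to Gr$ which vanish on degenerate forms. That bundle resolves the normal variety of symmetric matrices of rank $\le k$, and the ideals of minors are radical. So these functions form $\mathfrak i_k/\mathfrak i_{k+1}$, and $F_k\cong\mathfrak i_k\cdot\CC[Z^{(k)}]$.
\end{proof}

\subsection{The filtration}

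For $0\le k\le n$, let $J_k\subseteq\widetilde R$ be the ideal of functions vanishing on $Z^{(k-1)}\setminus\Sigma$, so that $J_0=\widetilde R$. By Lemma \ref{lem:strata} and normality, $J_n=(\det G)$, and this ideal is prime. We claim that restriction to $Z^{(k)}$ gives an isomorphism
\begin{equation}\label{eq:gr}
J_k/J_{k+1}\cong F_k=\mathfrak i_k\cdot\CC[Z^{(k)}]\qquad(0\le k<n).
\end{equation}

Restriction embeds the left side in the function field of $Z^{(k)}$, with image containing $F_k$. Conversely, let $f\in J_k$. Since $F_k$ is torsion-free and Cohen--Macaulay, it is enough to check that $f$ belongs to $F_k$ at each point of codimension one of $Z^{(k)}$. These points lie outside $\Sigma$, which has codimension at least $n+k\ge2$ in $Z^{(k)}$. At the generic point of $Z^{(k-1)}$ the assertion follows from Lemma \ref{lem:strata}. At the others $\mathfrak i_k$ generates the unit ideal. This proves \eqref{eq:gr}.

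There are two consequences. First, $\widetilde R$ is the sum of the image of $R_n$ and $\det G\cdot\widetilde R$, so $R_n\to\widetilde R$ is surjective by the graded Nakayama lemma. Second, $\widetilde R$ is admissible. Indeed, $(\det G)^m\widetilde R\cong\widetilde R(2m)$ does not contribute to a given weight when $m$ is large, and the quotient by it has a finite filtration with admissible pieces $F_k(2j)$.

\subsection{The Gorenstein property}

The element $\det G$ is prime, and $\widetilde R[1/\det G]$ is factorial by Example \ref{ex:two}. So $\widetilde R$ is factorial by Nagata's criterion, and its canonical module is free. We now use an argument of Hartshorne and Ogus \cite{HO}.

Suppose that $\widetilde R$ is not Cohen--Macaulay, and localize at a generic point $\mathfrak q$ of the locus where this fails. It lies in $\Sigma$, so its height $h$ is at least $2n$. The module $F_k$ has depth $h-n+k$ at $\mathfrak q$. By \eqref{eq:gr},
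\[
\operatorname{depth}\widetilde R_{\mathfrak q}=1+\operatorname{depth}\big(\widetilde R/\det G\big)_{\mathfrak q}\ge h-n+1.
\]
Choose $i<h$ with $H^i_{\mathfrak q}(\widetilde R_{\mathfrak q})\ne0$. The punctured spectrum is Cohen--Macaulay and the canonical module is free. Local duality therefore identifies the Matlis dual of this group with $H^{h+1-i}_{\mathfrak q}(\widetilde R_{\mathfrak q})$. So both $i$ and $h+1-i$ are at least $h-n+1$. Adding these inequalities gives $h\le2n-1$, a contradiction. Hence $\widetilde R$ is Gorenstein.

\subsection{Reducedness}

It remains to show that $R_n\to\widetilde R$ is injective. For $n=2$ this follows from Example \ref{ex:two}, so let $n\ge3$. The ring $S$ is free over $\CC[A,B,C]$ on generators of bidegree $(0,0)$. Applying \eqref{eq:tor} to $\widetilde R$, we see that the kernel of the surjection $S\to\widetilde R$ is generated in bidegrees $\le(1,1)$. The same then holds for the kernel of $R_n\to\widetilde R$. This kernel is supported on $\Sigma\subset\{G=0\}$, so it vanishes in those bidegrees by Lemma \ref{lem:low}. Thus $R_n=\widetilde R$, which completes the proof of Theorem \ref{thm:Z}. \qed

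\section{Singularities of the moduli spaces}

\subsection{Normality and the singular locus}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
By Proposition \ref{prop:model} and Theorem \ref{thm:Z}, $\cM_\Omega(r,n)$ is reduced, normal and Gorenstein. By adjunction for the equations \eqref{eq:frame}, its canonical bundle is the power of $\det V$ with exponent $(3-n)-r+(n-1)=2-r$. Since $\det G$ is a section of $(\det V)^{-2}$, this proves (1).

The singular locus of $Z_n$ has codimension at least $7$. For $n\le2$ this is Example \ref{ex:two}, and for $n\ge3$ it follows by induction from Lemma \ref{lem:sigma}. The same bound holds for $\cM_\Omega(r,n)$, which is smooth if $n=1$. For $r=2$, it is a closed subscheme of dimension $4n$ in the smooth irreducible $4n$-dimensional moduli space of framed sheaves of rank two \cite[Sect.~4]{Sc}, so the two coincide.

Let $r\ge4$ and $n\ge2$. Take $B=G=0$ and $A=\diag(0,0,1,\dots,n-2)$. Choose $I$ with nonzero rows, the first two of which span an isotropic plane. This datum is stable, and the upper left $2\times2$ block of $C$ vanishes. By Proposition \ref{prop:model}, Lemma \ref{lem:slice}(2) and Example \ref{ex:two}, it is smoothly equivalent to the vertex of the cone over $Gr(2,5)$. The vertex is an isolated singularity of dimension $7$. It has embedding codimension $3$ and needs $5$ equations. This proves (2).
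\end{proof}

\subsection{Non-rational singularities}

We use the large jet schemes of commuting symmetric matrices. The analogous phenomenon for arbitrary matrices was studied in \cite{SS}.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
If $r\ge2n$, the map $I\mapsto I\Omega^{-1}I^\top$ from surjective matrices to $\Lambda^2V$ is smooth and surjective. So an open subset of $\mathbb{M}^s_\Omega$ maps smoothly onto $Z_n$. By Lemma \ref{lem:slice}(1), it suffices to show that $Z_n$ does not have rational singularities for $n=109$.

Let $\mathcal T$ be the variety of commuting triples $(A_0,B_0,\Theta)$, with $A_0,B_0$ symmetric and $\Theta$ skew-symmetric. Put $u=29$ and $m=51$, so that $n=2u+m$. Isotropic subspaces $U$ of dimension $u$ depend on $um+\binom u2$ parameters. For fixed $U$, consider triples which lower the flag $0\subset U\subset U^\perp\subset V$. They depend on $3um+2\binom{u+1}2+\binom u2$ parameters, and commutativity is given by $2\binom{u+1}2+\binom u2$ equations. On the nonempty open set of solutions where $\rk A_0^2=u$, the triple determines $U$. Therefore
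\[
\dim\mathcal T\ge4um+\tbinom u2=6322=2N-M+2n.
\]

Let $\mathfrak c$ be the ideal of the entries of $[A_0,B_0]$ on the space $\mathbb{A}^{2N}$ of symmetric pairs. The tangent space to $V(\mathfrak c)$ at a point has dimension $2N-M$ plus that of the fibre of $\mathcal T$. The first jet scheme of $V(\mathfrak c)$ thus has dimension at least $4N-2M+2n$. By Musta\c t\u a's formula \cite{Mu}, the log canonical threshold $c$ of $\mathfrak c$ is at most $2N$ minus half this dimension. So $c\le M-n$.

Let $\eta$ generate $\omega_{Z_n}$. On $\{\det G\ne0\}$ every unit is a constant times a power of $\det G$. The weight found in Theorem \ref{thm:Z} gives, up to a constant,
\[
\eta=(\det G)^{-2n}\,dG\wedge d(GA)\wedge d(GB),
\]
where each factor is a volume form on $S^2V^\vee$. For $h$ upper triangular of determinant one, substitute
\[
G=t\,h^\top h,\quad A=h^{-1}A_0h,\quad B=h^{-1}B_0h,\quad C=t^{-1}h^{-1}[A_0,B_0]h^{-\top}.
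\]
Up to a nonvanishing function of $h$, the form $\eta$ becomes $t^{\,n-M}\,\frac{dt}t\wedge dh\wedge dA_0\wedge dB_0$.

On a log resolution of $\mathfrak c$, let $f=0$ be a local equation at a general point of a divisor computing $c$. Let $e$ be the order of $\mathfrak c$ along it, so that $dA_0\wedge dB_0$ has order $ce-1$. Set $t=\tau f^e$ with $\tau\in\CC^*$. Then $C$ is regular, so we obtain a generically finite morphism from a smooth variety to $Z_n$. The pullback of $\eta$ has order $e(c+n-M)-1<0$ along $f=0$. So $\eta$ does not extend regularly to a resolution of $Z_n$, and the singularities are not rational.
\end{proof}

\subsection{Other surfaces}

Let $X$ be a smooth projective surface and $D\subset X$ a big and nef curve. Let $\cM^D_{X,\Omega}(r,n)$ be the moduli scheme of symplectic sheaves framed along $D$, constructed in \cite[Sect.~3]{Sc}.

\begin{cor}
Near every point $E$ with $H^2(X,S^2E^{\vee\vee}(-D))=0$, the scheme $\cM^D_{X,\Omega}(r,n)$ is normal and Gorenstein, with singular locus of codimension at least $7$. If $D$ is a smooth rational curve, this holds at all points.
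\end{cor}

\begin{proof}
Let $\mathrm{Def}_{\mathrm{loc}}$ be the product of the deformation functors of the analytic germs of $(E,\varphi)$ at the points where $E$ is not locally free. We claim that restriction from the deformation functor of the framed symplectic sheaf to $\mathrm{Def}_{\mathrm{loc}}$ is smooth. Cover $X$ by small Stein open sets whose overlaps avoid those points. Along a small extension of Artin rings, a deformation lifts on each open set, with prescribed germs, and the lifts are isomorphic on overlaps. There the sheaf of infinitesimal automorphisms is $S^2E^{\vee\vee}(-D)$. The obstruction to gluing lies in its $H^2$, which vanishes. By GAGA this proves the claim.

A symplectic bundle is locally trivial, so the same germs occur on a subsheaf $E'\subseteq\cO_{\mathbb{P}^2}\otimes W$ of finite colength, with quotient supported away from $l$. The claim applies to $E'$ because $H^2(\mathbb{P}^2,\cO(-1))=0$. The complete local rings of the two moduli schemes at $E$ and $E'$ are then power series rings over a hull of $\mathrm{Def}_{\mathrm{loc}}$. So the points are smoothly equivalent, and Theorem \ref{thm:main} applies.

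If $D\cong\mathbb{P}^1$, then $(K_X+D-jD)\cdot D<0$ for all $j\ge0$. Since $E|_D$ is trivial, every section of $S^2E^{\vee\vee}(K_X+D)$ vanishes to infinite order along $D$. Serre duality gives the required vanishing.
\end{proof}

\end{document}
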